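\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{quest}{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\chow}{\operatorname{CH}}
\newcommand{\gl}{\mathrm{GL}}
\newcommand{\pgl}{\mathrm{PGL}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\zt}{\mathbb{Z}_{(2)}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\xx}{\mathcal{X}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\br}[1]{\langle #1 \rangle}

\title[Chow Rings of Stacks of Cubics]{The Integral Chow Rings of the Stacks of Smooth Cubic Threefolds and Fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

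\begin{document}

\begin{abstract}
We give presentations of the integral Chow rings of the moduli stacks of smooth cubic threefolds and of polarized smooth cubic fourfolds, in characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}

The space $P_{n,d}$ of smooth hypersurfaces of degree $d$ in $\pp^{n-1}$ gives rise to two moduli stacks,
\[\cc_{n,d} = [P_{n,d}/\pgl_n] \quad\text{and}\quad \xx_{n,d} = [P_{n,d}/\gl_n].\]
The second parameterizes \emph{polarized} hypersurfaces, for which the line bundle $\oo(1)$ is part of the data. The following problem was taken up by Fulghesu and Vistoli \cite{FV}:

\begin{quest}
What is the integral Chow ring of the stack of smooth hypersurfaces?
\end{quest}

Generators of $\chow^*(\xx_{n,d})$ are evident. The difficulty lies in the relations, which are the classes of all equivariant cycles supported on the discriminant.

The problem becomes tractable if one uses rational coefficients, since all relations then come from the variety of hypersurfaces with a marked singular point \cite{FV}. But this discards the torsion, which is essentially the whole ring. One can also restrict attention to the Picard group, which is known even for complete intersections by work of Di Lorenzo \cite{DL}.

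Full presentations are available in small degree or dimension: for quadrics \cite{Pan, EF08}, binary forms \cite{EF09}, plane cubics \cite{FV}, and plane quartics \cite{DLFV}. The last of these is an input to Bishop's computation of the Chow rings of $\mathcal{M}_3$ and $\mathcal{A}_3$ \cite{Bis}. As far as we know, no presentation has been found for cubics of dimension at least $3$. Here we settle the cases of dimensions $3$ and $4$. From now on $d = 3$, and we drop it from the notation.

\begin{thm} \label{thm:three}
The Chow ring of the moduli stack of smooth cubic threefolds is
\[\chow^*(\cc_5) = \zz[\theta_1, \ldots, \theta_5]/(16\theta_1,\ 12\theta_2,\ 18\theta_3,\ 15\theta_4,\ 33\theta_5,\ \theta_1\theta_3),\]
where $\theta_i$ has degree $i$.
\end{thm}

To describe the polarized stacks, let $h$ be the hyperplane class of the space of cubics. Let $c_i$ and $u_i$ be the Chern classes and Chern roots of the dual of the standard representation of $\gl_n$. Define classes $\gamma_i$ of degree $i$ by
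\begin{equation} \label{gammadef}
1 + \gamma_1 + \gamma_2 + \cdots = \prod_{i=1}^n \frac{1 + 11h + u_i}{1 + 10h - 2u_i}.
\end{equation}

\begin{thm} \label{thm:main}
For $n = 5$ and $n = 6$ we have $\chow^*(\xx_n) = \zz[h, c_1, \ldots, c_n]/K_n$, where
\begin{align*}
K_5 = \big(&16\gamma_1,\ 4\gamma_2,\ 2\gamma_3,\ \gamma_4,\ \gamma_5,\ \gamma_1\gamma_3\big), \\
K_6 = \big(&32\gamma_1,\ 16\gamma_2,\ 4\gamma_3 + 8\gamma_1\gamma_2,\ 2\gamma_4 + 4\gamma_1\gamma_3,\ 2\gamma_1\gamma_4,\ \gamma_5,\ \gamma_6, \\
&2\gamma_1\gamma_3(\gamma_3 + \gamma_1\gamma_2),\ \gamma_4(\gamma_4 + \gamma_1\gamma_3 + \gamma_1^2\gamma_2)\big).
\end{align*}
\end{thm}

This also determines the Chow ring of the stack $\cc_6$ of unpolarized cubic fourfolds after inverting $3$ (Corollary~\ref{cor:four}). We do not compute its $3$-primary part.

For plane cubics and quartics, the relations were found by stratifying the discriminant and pushing forward the Chow groups of all the strata. Singular cubic fourfolds are too varied for this to be practical. We therefore construct only a few relations, and prove that there are no others by pulling back to test families.

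Away from the prime $2$ a single test family suffices, and it lives in characteristic~$2$. At the prime $2$, the relations from a marked singular point have to be divided by $2$ or by $4$. We do this by passing to the Hilbert scheme of two points, once or twice. Most of the test families we need at this prime consist of cubics with Eckardt points, and their Chow rings are governed by cubics of smaller dimension.

For fourfolds this leaves undecided the classes $8\gamma_1^i\gamma_2^j$ with $i \leq 2$ and $j \geq 1$. We detect them on the family of fourfolds with an involution fixing a line and a cubic surface. We never compute the Chow ring of that family. Its relations descend to the quotient of the group by the involution, and there a congruence modulo $4$ is enough to imply the congruence modulo $16$ that we need.

\medskip

The paper is organized as follows. Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:push} gives the pushforward formulas that we use. In Section~\ref{sec:reduce} we reduce both theorems to a statement at the prime $2$. We construct relations in Section~\ref{sec:rel} and test families in Section~\ref{sec:eck}; together these settle the case of threefolds in Section~\ref{sec:three}. In Section~\ref{sec:four} we reduce the case of fourfolds to a nonvanishing statement, which is proved in Section~\ref{sec:inv}.

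\subsection{Assumptions on the base field}
Our results hold over any field $k$ of characteristic zero. The relations we construct are defined over $\mathbb{Q}$, and relations persist under field extension. To prove that they generate all relations, we may thus assume that $k$ is algebraically closed, and we do so.

\subsection{Remark}
The relations \eqref{onepoint} below are those of Fulghesu and Vistoli \cite{FV}. The Hilbert scheme of two points is used to treat binodal quartics in \cite{DLFV}, and its use to divide characteristic classes by $2$ underlies Rost's degree formula and Vishik's symmetric operations \cite{Vis}. The technique of proving that $2$-torsion classes are nonzero by pulling them back to a family with an involution was used by Larson for $\bar{M}_2$ \cite{Lar}.

\section{Notation \label{sec:notation}}

We use equivariant Chow groups as in \cite{EG}. Projective bundles parameterize lines unless otherwise stated, and $e(F)$ is the top Chern class of $F$.

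\begin{defi}
Let $E$ and $L$ be the standard representations of $\gl_n$ and $\gm$. Write $V_n = \sym^3 E^* \otimes L$. Let $U_n \subset V_n$ be the open set of smooth forms, and $\Delta_n$ be its complement.
\end{defi}

Thus $\xx_n = [U_n/(\gl_n \times \gm)]$, with $h = c_1(L)$ and $c_i = c_i(E^*)$.

\begin{defi}
If $U$ is an invariant open subset of a representation $V$ of $G$, write $I_G(U)$ for the kernel of the surjection $\chow^*(BG) \to \chow^*([U/G])$.
\end{defi}

By the localization sequence, $I_G(U)$ is the image of $\chow_*^G(V \smallsetminus U)$.

\begin{lm} \label{lm:tori} Let $T$ be a torus.
\begin{enumerate}
\item The ideal $I_T(U)$ is generated by the classes of the $T$-invariant subvarieties of $V \smallsetminus U$.
\item For any homomorphism of tori $T' \to T$, the ideal $I_{T'}(U)$ is generated by the image of $I_T(U)$.
\item If $T$ is a maximal torus in a product $G$ of general linear groups, then $I_T(U)$ is generated by $I_G(U)$, and $I_G(U) = I_T(U) \cap \chow^*(BG)$.
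\end{enumerate}
\end{lm}
\begin{proof}
The $T$-equivariant Chow groups of any variety are generated over $\chow^*(BT)$ by invariant subvarieties \cite[Theorem 2.1]{Bri}. This gives (1), and also (2) when $T' \to T$ is surjective. If $T'$ is a subtorus, then for $Z = V \smallsetminus U$ the map $[Z/T'] \to [Z/T]$ is a torsor under a torus, so pullback is surjective. This gives (2) in general. Part (3) follows from the flag bundle formula, since $\chow^*(BT)$ is free over $\chow^*(BG)$ on a basis containing $1$.
\end{proof}

\begin{defi}
For $a \in \zt$, define classes $\gamma_i^{(a)}$ by
\[\sum_i \gamma_i^{(a)} = \prod_{i=1}^n \frac{1 + (a+1)h + u_i}{1 + ah - 2u_i}.\]
\end{defi}

The classes in \eqref{gammadef} correspond to $a = 10$. Directly from the definition,
\begin{equation} \label{shift}
\sum_i \gamma_i^{(a')} = \sum_i \gamma_i^{(a)} \cdot \big(1 + (a' - a)h\big)^{-i}.
\end{equation}
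In particular, the ideal $\Gamma_n = (\gamma_1^{(a)}, \ldots, \gamma_n^{(a)})$ does not depend on $a$ (which must be an integer if we work over $\zz$).

\begin{defi}
Write $S_n = \zt[c_1, \ldots, c_n]$ and $I_n = I_{\gl_n}(U_n) \otimes \zt \subset S_n$. When working in $S_n$, we write $\gamma_i$ and $K_n$ for the specializations at $h = 0$.
\end{defi}

In $S_n$ we have
\begin{equation} \label{gammac}
\sum_i \gamma_i = \frac{\sum_i c_i}{\sum_i (-2)^i c_i}.
\end{equation}
So $\gamma_i \equiv c_i$ mod $2$, and $\gamma_i - (1 - (-2)^i)c_i$ is a polynomial in $c_1, \ldots, c_{i-1}$. Hence $S_n = \zt[\gamma_1, \ldots, \gamma_n]$.

\section{Pushforwards from Hilbert schemes of two points \label{sec:push}}

In this section $G$ is $\gl_n \times \gm$ or $\gl_n$.

\begin{defi}
An \emph{admissible pair} $(Y, F)$ consists of a smooth projective $G$-variety $Y$ of positive dimension and an equivariant vector bundle $F$, with an equivariant linear map $V_n \to H^0(Y, F)$ sending smooth forms to nowhere vanishing sections.
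\end{defi}

For such a pair, $e(F)$ vanishes on $[(U_n \times Y)/G]$. Therefore
\[\int_Y \phi \cdot e(F) \in I_G(U_n) \quad \text{for all } \phi \in \chow^*_G(Y).\]
Adding an equivariant summand to $F$ preserves admissibility.

The \emph{basic pair} is $(\pp E, F_0)$, where $F_0 = E^* \otimes L \otimes \oo(2)$ and a form is sent to its gradient. Write $\xi = c_1(\oo_{\pp E}(1))$, and for a polynomial $g(\xi)$ put
\[\br{g} = \int_{\pp E} g(\xi) \cdot e(F_0).\]
By the projective bundle formula,
\begin{equation} \label{residue}
\br{g} = \text{the coefficient of $\xi^{-1}$ in } \ g(\xi) \prod_{i=1}^n \frac{2\xi + h + u_i}{\xi - u_i},
\end{equation}
where we expand in powers of $\xi^{-1}$. We obtain the relations
\begin{equation} \label{onepoint}
\br{\xi^{i-1}} = 2^{n-i} \gamma_i^{(0)} \in I_G(U_n).
\end{equation}

Now let $(Y, F)$ be any admissible pair. Let $Y^{[2]}$ be the Hilbert scheme of subschemes $Z \subset Y$ of length $2$, and $F^{[2]}$ be the bundle with fiber $H^0(F|_Z)$. Then $(Y^{[2]}, F^{[2]})$ is again admissible. The blowup $B$ of $Y \times Y$ along the diagonal is a double cover of $Y^{[2]}$, ramified along the exceptional divisor $D$. The class $z = c_1(\oo^{[2]})$ pulls back to $-D$. We use subscripts $1$ and $2$ for pullback to $B$ from the two factors.

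\begin{lm} \label{lm:hilb}
Let $N = F - T_Y$, a virtual bundle of rank $r$.
\begin{enumerate}
\item The pullback of $F^{[2]} - T_{Y^{[2]}}$ to $B$ is $N_1 + N_2(-D) + \oo - \oo(2D)$.
\item Suppose $\phi \in \chow^*_G(Y^{[2]})$ pulls back to $\sum_j \phi_j z^j$, with $\phi_j \in \chow^*_G(Y \times Y)$. Let $\delta$ be the diagonal map. Then
\[2\int_{Y^{[2]}} \phi \cdot e(F^{[2]}) = \int_{Y \times Y} \phi_0 \cdot e(F_1) e(F_2) - \sum_j \int_Y \delta^*\phi_j \cdot c_{r+j}(N) \cdot e(F).\]
\end{enumerate}
\end{lm}
\begin{proof}
The pullback of $F^{[2]}$ is the kernel of the difference map $F_1 \oplus F_2 \to F|_D$, so it is an extension of $F_1$ by $F_2(-D)$. Write $T = T_Y$. The tangent bundle of $B$ injects into $T_1 \oplus T_2$ with cokernel $T|_D/\oo_D(D)$ \cite[Lemma 15.4]{Ful}, and into the pullback of $T_{Y^{[2]}}$ with cokernel $\oo_D(2D)$. The latter pullback thus has class $T_1 + T_2(-D) + \oo(2D) - \oo$, proving (1).

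For (2), let $m = \dim Y$. The left side is the integral over $B$ of
\[\sum_{i,j} \phi_j \cdot e(F_1) \cdot c_i(F_2) \cdot z^{r + m - i + j}.\]
The terms not involving $z$ give the integral over $Y \times Y$. For $l \geq 1$, the formula for the Segre class of the diagonal shows that $z^l$ pushes forward to $-\delta_* c_{l-m}(-T)$. Since $\sum_i c_i(F) c_{r+j-i}(-T) = c_{r+j}(N)$, the other terms give the stated sum.
\end{proof}

\section{Reduction to the prime $2$ \label{sec:reduce}}

In this section we deduce the theorems of the introduction from the following statement, whose proof occupies the rest of the paper.

\begin{thm} \label{thm:local}
For $n = 5$ and $n = 6$, we have $I_n = K_n$ in $S_n$.
\end{thm}

\subsection{A test family in characteristic $2$}

\begin{lm} \label{lm:odd}
We have $I_{\gl_n \times \gm}(U_n) \subseteq \Gamma_n$, with equality after inverting $2$.
\end{lm}
\begin{proof}
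By \eqref{onepoint}, only the inclusion needs proof. Let $T$ be the diagonal torus of $\gl_n \times \gm$. By Lemma~\ref{lm:tori}, it suffices to show that the class of every $T$-invariant subvariety $Z \subset \Delta_n$ lies in the ideal generated by $\Gamma_n$.

Choose a valuation ring of $k$ with residue characteristic $2$, and take the closure of $Z$ in the space of cubic forms over this ring. The weight spaces of its coordinate ring are finitely generated and torsion-free, hence free. The special fiber $Z_0$ therefore has the same multigraded Hilbert series as $Z$. The equivariant class is the multidegree, which is determined by this series \cite[Chapter 8]{MS}, so $[Z_0] = [Z]$. Moreover, $Z_0$ consists of singular forms. We may thus work in characteristic $2$.

There, the form $\sum a_{ij} x_i^2 x_j$ has partial derivatives $\sum_i a_{ij} x_i^2$, so it is smooth whenever $(a_{ij})$ is invertible. Writing $E^{(2)}$ for the Frobenius twist of $E$, we obtain an equivariant map
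\[\operatorname{Isom}(E^{(2)}, E^* \otimes L) \to U_n.\]
By the flag bundle formula and Lemma~\ref{lm:tori}(2), the ideal of relations of the source is generated by the differences $c_i(E^* \otimes L) - c_i(E^{(2)})$. These generate $\Gamma_n$, because $c(E^* \otimes L)/c(E^{(2)}) = \sum \gamma_i^{(0)}$.
\end{proof}

\subsection{The polarized stacks}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By inspection, $32\Gamma_n \subseteq K_n \subseteq \Gamma_n$. So Lemma~\ref{lm:odd} proves the theorem after inverting $2$, and it remains to prove it over $\zt$.

The diagonal tori of $\gl_n \times \gm$ and $\gl_n$ have the same image in $\gl(V_n)$. Over $\zt$, the characters of this image have the basis $u_i + h/3$. By Lemma~\ref{lm:tori}, the ideal of relations for $\xx_n$ is therefore generated by the image of $I_n$ under $u_i \mapsto u_i + h/3$. This substitution sends $\gamma_i$ to $\gamma_i^{(-2/3)}$.

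Now $10 + 2/3 = 32/3$, so \eqref{shift} gives $\gamma_i^{(10)} \equiv \gamma_i^{(-2/3)}$ mod $32\Gamma_n$. The polynomials defining $K_n$ generate an ideal containing $32\Gamma_n$ whichever of these two sets of classes we substitute. They thus generate the same ideal in both cases.
\end{proof}

\subsection{The unpolarized stacks}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The kernel of the action of $\gl_5 \times \gm$ on $V_5$ is a copy of $\gm$, on which the character $c_1 + 2h$ has weight $\pm 1$. So $\cc_5$ is the quotient of $U_5$ by the kernel of this character, and
\[\chow^*(\cc_5) = \chow^*(\xx_5)/(c_1 + 2h).\]
Note that $3(c_1 + 2h) = \gamma_1 + h$. Over $\zt$ the new relation eliminates $h$, leaving
\[\zt[\gamma_1, \gamma_2, \gamma_3]/(16\gamma_1, 4\gamma_2, 2\gamma_3, \gamma_1\gamma_3).\]
Over $\zz[1/2]$ it forces $h = c_1 = 0$. At $h = 0$ the ideal $\Gamma_n$ is generated by the classes $(1 - (-2)^i)c_i$, so we are left with
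\[\zz[1/2][c_2, c_3, c_4, c_5]/(3c_2, 9c_3, 15c_4, 33c_5).\]
In particular, $\chow^i(\cc_5)$ is finite for $i > 0$. Let $\theta_i$ be the sum of the $2$-primary component of $\gamma_i$ and the odd component of $c_i$. The stated presentation then holds over both $\zt$ and $\zz[1/2]$, and so over $\zz$.
\end{proof}

\begin{cor} \label{cor:four}
The ring $\chow^*(\cc_6)[1/3]$ is the quotient of $\zz[1/3][\theta_1, \ldots, \theta_6]$ by
\begin{gather*}
32\theta_1,\quad 16\theta_2,\quad 4\theta_3 + 8\theta_1\theta_2,\quad 10\theta_4 + 4\theta_1\theta_3,\quad 2\theta_1\theta_4,\quad 11\theta_5,\quad 7\theta_6, \\
2\theta_1\theta_3(\theta_3 + \theta_1\theta_2),\quad \theta_4(5\theta_4 + \theta_1\theta_3 + \theta_1^2\theta_2).
\end{gather*}
\end{cor}
\begin{proof}
We have $\cc_6 = [U_6/(\gl_6/\mu_3)]$. Invert $3$, and let $T \subset \gl_6$ be the diagonal torus. By Lemma~\ref{lm:tori}(2), pullback from $[U_6/(T/\mu_3)]$ to $[U_6/T]$ is an isomorphism. Pullback from $\cc_6$ to $[U_6/\gl_6]$ is a retract of this map: the retraction multiplies by a polynomial in the $u_i$ whose integral over the flag variety is $1$, and pushes forward along the flag bundle. It is therefore an isomorphism too. Now define the $\theta_i$ in $\chow^*([U_6/\gl_6]) = \chow^*(\xx_6)/(h)$ as in the previous proof, noting that $4\gamma_4 \in K_6$.
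\end{proof}

\section{Some relations \label{sec:rel}}

From now on $h = 0$, and all Chow groups have coefficients in $\zt$. In this section $n$ is $5$ or $6$. Let $N = F_0 - T_{\pp E}$, which has rank $1$, and write
\[c(N) = \prod_{i=1}^n \frac{1 + 2\xi + u_i}{1 + \xi - u_i} = 1 + \nu_1 + \nu_2 + \cdots, \qquad \nu_i \in S_n[\xi].\]
Put $c = \sum c_i$ and $M = \sum c_i (1 + \xi)^{n-i} - c$. Then $c(N) \equiv 1 + M/(c + M)$ mod $2$. For $n = 5$, we have $M \equiv \xi + c_2\xi$ in degrees at most $3$, and so
\begin{equation} \label{nu5}
\nu_1 \equiv \xi, \qquad \nu_2 \equiv \xi^2 + c_1\xi, \qquad \nu_3 \equiv \xi^3 + c_1^2\xi \pmod 2.
\end{equation}
For $n = 6$, we have $M \equiv (\xi^2 + c_1\xi) + (\xi^4 + c_3\xi)$ in degrees at most $4$, and so
\begin{equation} \label{nu6}
\begin{gathered}
\nu_1 \equiv 0, \qquad \nu_2 \equiv \xi^2 + c_1\xi, \qquad \nu_3 \equiv c_1\nu_2, \\
\nu_4 \equiv \xi^4 + c_3\xi + (c_1^2 + c_2 + \nu_2)\nu_2 \equiv (c_3 + c_1^3)\xi + c_2\nu_2 \pmod 2.
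\end{gathered}
\end{equation}

\subsection{Relations from two singular points}

\begin{lm} \label{lm:pairs}
The ideal $I_n$ contains $K_n'$, where
\begin{align*}
K_5' &= (16\gamma_1,\ 4\gamma_2,\ 2\gamma_3,\ \gamma_4,\ \gamma_5), \\
K_6' &= (32\gamma_1,\ 16\gamma_2,\ 4\gamma_3 + 8\gamma_1\gamma_2,\ 2\gamma_4 + 4\gamma_1\gamma_3,\ 2\gamma_1\gamma_4,\ \gamma_5,\ \gamma_6).
\end{align*}
Moreover, $8\gamma_1^3\gamma_2 \in K_6'$.
\end{lm}
\begin{proof}
The class $\sigma = c_2(\oo(1)^{[2]})$ pulls back to $\xi_1(\xi_2 + z)$. Apply Lemma~\ref{lm:hilb}(2) to the basic pair, with $\phi$ equal to $z^{j-1}$, to $\sigma$, and to $z\sigma$. The classes $\br{1}$ and $\br{\xi}$ are even, so $\frac12\br{1}^2$ and $\frac12\br{\xi}^2$ lie in $I_n$. It follows that $I_n$ contains
\[\tfrac12\br{\nu_j} \ \ (j \geq 1), \qquad \tfrac12\br{\xi^2\nu_1 + \xi\nu_2}, \qquad \tfrac12\br{\xi^2\nu_2 + \xi\nu_3}.\]
Since $\br{g} \in I_n$ for every $g$, we may change the polynomials in the brackets modulo $2$. In particular we may replace $c_i$ by $\gamma_i$. We then evaluate using \eqref{onepoint}.

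For $n = 5$, the classes $\frac12\br{\nu_j}$ with $j = 1, 2, 3$ give successively $4\gamma_2$, $2\gamma_3$, and $\gamma_4$, by \eqref{nu5}. For $n = 6$, we use \eqref{nu6}:
\begin{align*}
\tfrac12\br{\nu_2} &\quad\text{gives}\quad 4\gamma_3 + 8\gamma_1\gamma_2, \\
\tfrac12\br{\xi^2\nu_1 + \xi\nu_2} &\quad\text{gives}\quad 2\gamma_4 + 4\gamma_1\gamma_3, \\
\tfrac12\br{\nu_4 - c_2\nu_2} &\quad\text{gives}\quad 8\gamma_2(\gamma_3 + \gamma_1^3), \\
\tfrac12\br{\xi^2\nu_2 + \xi\nu_3} &\quad\text{gives}\quad \gamma_5 + 4\gamma_1^2\gamma_3.
\end{align*}
Modulo the first two, $2\gamma_1\gamma_4 \equiv -4\gamma_1^2\gamma_3 \equiv 8\gamma_1^3\gamma_2$. As $8\gamma_3 \in I_6$, the last two thus give $2\gamma_1\gamma_4$ and $\gamma_5$. The remaining generators come directly from \eqref{onepoint}.
\end{proof}

\subsection{A relation from four singular points}

\begin{lm} \label{lm:seven}
There is a class $\rho_7 \in I_6$ of degree $7$ with
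\[\rho_7 \equiv 2c_1c_3(c_3 + c_1c_2) \mod (4, c_4, c_5, c_6).\]
\end{lm}
\begin{proof}
Consider the admissible pair $(Y, F) = ((\pp E)^{[2]}, F_0^{[2]} \oplus \det \oo^{[2]})$. Here $N' = F - T_Y$ has rank $3$. Apply Lemma~\ref{lm:hilb}(2) to this pair, taking for $\phi$ the class $c_1(\oo^{[2]})$ on $Y^{[2]}$. We find that
\[\rho_7 = -\frac12 \int_Y z \cdot c_4(N') \cdot e(F_0^{[2]})\]
lies in $I_6$. To evaluate it, we apply Lemma~\ref{lm:hilb} again, now to the basic pair. By part (1), once its coefficients are restricted to the diagonal, $c(N')$ is congruent modulo $2$ to $c(N) \cdot \sum_i \nu_i(1 + z)^{2-i}$. Since $\nu_1 \equiv 0$, the term of degree $4$ is $\nu_2z^2 + \nu_3z + \nu_2^2$. By part (2) and \eqref{nu6}, we have $\rho_7 = \frac14\br{g}$ for some $g \in S_6[\xi]$ with
\[g \equiv \nu_2\nu_4 + \nu_3^2 + \nu_2^3 \equiv \nu_2(\xi^4 + c_3\xi + c_2\nu_2) \pmod 2.\]

Now set $u_4 = u_5 = u_6 = 0$, and let $p(\xi) = \prod_{i \leq 3}(\xi - u_i)$. The product in \eqref{residue} is congruent to $8c_3/p(\xi)$ modulo $16$. Also,
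\[\xi^4 + c_3\xi + c_2\nu_2 \equiv \xi p(\xi) + c_1\xi p'(\xi) \pmod 2.\]
Hence, modulo $4$,
\[\rho_7 \equiv 2c_1c_3 \sum_{i \leq 3} u_i^2(u_i + c_1) \equiv 2c_1c_3(c_3 + c_1c_2). \qedhere\]
\end{proof}

\subsection{Relations from planes}

\begin{lm} \label{lm:planes}
There are classes $\rho_4 \in I_5$ and $\rho_8 \in I_6$, of degrees $4$ and $8$, with
\begin{align*}
\rho_4 &\equiv c_1c_3 \mod (2, c_4, c_5), \\
\rho_8 &\equiv c_4(c_4 + c_1c_3 + c_1^2c_2) \mod (2, c_5, c_6).
\end{align*}
\end{lm}
\begin{proof}
Let $A \subset E$ be the tautological subbundle of rank $3$. Write $\alpha_i$ and $a_i$ for the Chern classes and roots of $A^*$. Then $e(\sym^3 A^*) \equiv \alpha_1\alpha_3^3$ mod $2$.

A cubic threefold containing a plane is singular, because along the plane its gradient is given by two quadrics. So $(\operatorname{Gr}(3, E), \sym^3 A^*)$ is admissible; let $\rho_4$ be the integral of its Euler class. If $E = E_3 \oplus \oo^2$, then $\alpha_3^2$ is the class of the section $A = E_3$. This gives the first congruence.

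For $n = 6$, use the variety of flags $A \subset A' \subset E$ with $A'$ of rank $4$. Let $F$ be the quotient of $\sym^3 A'^*$ by the forms vanishing to order $2$ along $A$. If a cubic vanishes in $F$, then its gradient along $\pp A$ is again given by two quadrics, so the pair is admissible. Writing $y = c_1((A'/A)^*)$, we have
\[e(F) = e(\sym^3 A^*) \cdot e(\sym^2 A^* \otimes (A'/A)^*) \equiv \alpha_1\alpha_3^3 y^3 \prod_{i<j}(y + a_i + a_j) \pmod 2.\]
Let $\rho_8 = \int \alpha_3 \cdot e(F)$. If $E = E_4 \oplus \oo^2$, then $(\alpha_3y)^2$ is the class of the locus $A' = E_4$. On that locus $\alpha_3y = c_4$ and $\alpha_1\prod(y + a_i + a_j) = \prod_{i \leq 4}(c_1 - u_i)$, while $\alpha_3$ has integral $1$. So $\rho_8 \equiv c_4\prod_{i \leq 4}(c_1 - u_i)$, which is the second congruence.
\end{proof}

\section{Test families with Eckardt points \label{sec:eck}}

Let $R$ be a graded $\zt$-algebra. Formula \eqref{gammac} defines a multiplicative bijection $c \mapsto \gamma$ on series $1 + c_1 + c_2 + \cdots$ with $c_i \in R^i$. If $2 = 0$ in $R$, then $\gamma = c$.

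\begin{defi}
A series $\gamma$ is \emph{$n$-good} if the corresponding series $c$ has $c_i = 0$ for $i > n$, and the resulting homomorphism $S_n \to R$ kills $I_n$.
\end{defi}

The series $1$ is $n$-good for every $n \geq 0$. Further examples come from permuting the variables of the Fermat cubic. A transposition uses two variables and has Chern class $1 + s$; the Klein four-group uses four and has Chern class $(1 + s)(1 + t)(1 + s + t)$. Any product of such series over $\ff_2$ that uses at most $n$ variables is $n$-good. We call these the \emph{Fermat tests}.

The Chow rings of our other families are computed by the following observation.

\begin{lm} \label{lm:family}
Let $V$ be a representation of a torus $T$. Let $p_j \colon V \to V_{n_j}$ be surjective affine-linear maps, equivariant for diagonal actions of $T$ on the variables. Then $I_T(\bigcap_j p_j^{-1} U_{n_j})$ is generated by the images of the ideals $I_{n_j}$.
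\end{lm}
\begin{proof}
The complement is the union of the $p_j^{-1}\Delta_{n_j}$, and $p_j^{-1}\Delta_{n_j}$ is an affine bundle over $\Delta_{n_j}$. Now apply Lemma~\ref{lm:tori}.
\end{proof}

\begin{lm} \label{lm:eck}
Let $\epsilon$ be a series and $t \in R^1$. If $\epsilon \cdot (1 + 4t)$ is $(n-2)$-good and $\epsilon \cdot (1 - 2t)$ is $(n-1)$-good, then $\epsilon \cdot (1 + t)$ is $n$-good.
\end{lm}
\begin{proof}
The form
\[f = g(x_1, \ldots, x_{n-1}) + x_{n-1}y^2\]
is smooth if $g$ and $g|_{x_{n-1} = 0}$ are smooth. Indeed, at a zero of its gradient either $y = 0$ or $x_{n-1} = 0$. In both cases $x = 0$, and then $y = 0$. Give $y$ weight $t$ and $x_{n-1}$ weight $-2t$, and let $c$ be the total Chern class of the other variables. The three forms $g|_{x_{n-1} = 0}$, $g$, and $f$ have Chern classes $c$, $c(1 - 2t)$, and $c(1 - 2t)(1 + t)$. If the first corresponds to $\epsilon(1 + 4t)$, then the others correspond to $\epsilon(1 - 2t)$ and $\epsilon(1 + t)$. We conclude by Lemma~\ref{lm:family}.
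\end{proof}

\begin{cor} \label{cor:chain} \hfill
\begin{enumerate}
\item The series $1 + t$ is $n$-good if $2^{n-1}t = 0$.
\item The series $(1 + s)(1 + t)$ is $4$-good if $2s = 8t = 0$.
\item The series $(1 + s)(1 + t)$ is $5$-good if $4s = 4t = 0$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (1) follows by induction, taking $\epsilon = 1$. For the others take $\epsilon = 1 + s$. In (2), the two series to check are $1 + s + 4t$ and $1 + s - 2t$, which are covered by (1). In (3), they are $1 + s$ and $(1 - 2t)(1 + s)$, which are covered by (1) and (2).
\end{proof}

\begin{lm} \label{lm:triangle}
The series $(1 + t_1)(1 + t_2)(1 + t_3)$ is $6$-good if $t_1 + t_2 + t_3 = 0$ and $4t_i = 0$ for all $i$.
\end{lm}
\begin{proof}
We claim that
\[f = g(x_1, x_2, x_3) + x_1y_1^2 + x_2y_2^2 + x_3y_3^2 + 2y_1y_2y_3\]
is smooth if $g$, $g + x_1x_2x_3$, and the three forms $g|_{x_i = 0}$ are smooth. At a zero of its gradient we have $x_iy_i + y_jy_l = 0$ and $\partial_i g + y_i^2 = 0$ for $\{i, j, l\} = \{1, 2, 3\}$. By the latter equations, it is enough to show $x = 0$. This is clear if $y = 0$. If only $y_i$ is nonzero, then $x_i = 0$ and we use $g|_{x_i = 0}$. It is impossible for exactly two of the $y_i$ to be nonzero. If all three are nonzero, then $y_i^2 = x_jx_l$ and we use $g + x_1x_2x_3$.

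Give $y_i$ weight $t_i$ and $x_i$ weight $-2t_i$, where $\sum t_i = 0$. In $R$, the two ternary forms correspond to the series $1$, and the binary forms to $1 + 2t_i$. These are good by Corollary~\ref{cor:chain}(1). Since $f$ corresponds to $\prod(1 + t_i)$, Lemma~\ref{lm:family} applies.
\end{proof}

We will also need a bound on the relations for cubic surfaces.

\begin{lm} \label{lm:surf}
We have $I_4 \subseteq (c_4) + (2, c_1, c_3)^2$.
\end{lm}
\begin{proof}
We must show that in any relation, the coefficients of $c_1c_2^j$ and $c_3c_2^j$ are even, and those of $c_2^j$ are divisible by $4$. By the Fermat tests $(1 + s)(1 + t)$ and $(1 + s)(1 + t)(1 + s + t)$, a relation vanishes modulo $(2, c_3, c_4)$ and modulo $(2, c_1, c_4)$. This gives the first two claims. For the third, let $\zz/4\zz$ permute the variables of the Fermat surface cyclically. The total Chern class is then $1 + 2t - t^2 + 2t^3 \in (\zz/4\zz)[t]$.
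\end{proof}

\section{The Chow ring for cubic threefolds \label{sec:three}}

\begin{prop} \label{prop:three}
We have $I_5 = K_5$.
\end{prop}
\begin{proof}
We use three $5$-good series, each of which visibly kills $K_5$:
\[(1 + s)(1 + t) \bmod 4, \qquad 1 + t \bmod 16, \qquad (1 + s)(1 + t)(1 + s + t) \bmod 2.\]
Here and below, $s$ and $t$ are independent variables. Let $\rho \in I_5$ be homogeneous. Modulo $K_5$, write $\rho \equiv \gamma_3A(\gamma_2, \gamma_3) + B(\gamma_1, \gamma_2)$. The first series shows that $4$ divides $B$, so we may assume $B$ is a multiple of a power of $\gamma_1$. The second then shows $B \in K_5$, and the third shows that $A$ is even. Thus $I_5 \subseteq K_5$.

In particular, $\rho_4 \equiv a\gamma_1\gamma_3$ mod $K_5'$ for some $a \in \zt$. By Lemma~\ref{lm:planes}, $a$ is a unit. Together with Lemma~\ref{lm:pairs}, this gives $K_5 \subseteq I_5$.
\end{proof}

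\section{Reduction to a nonvanishing statement \label{sec:four}}

In this section we prove that $I_6 = K_6$, assuming the following result of Section~\ref{sec:inv}.

\begin{prop} \label{prop:nonzero}
If $8\gamma_2B(\gamma_1, \gamma_2) \in I_6$, then $B \in (2, \gamma_1^3)$. More precisely, there is a homomorphism
\[S_6/I_6 \to (\zz/16\zz)[w, v]/(w^3)\]
sending $(\gamma_1, \gamma_2, \gamma_3, \gamma_4)$ to $(-w,\ v + 2w^2,\ -2wv,\ 4w^2v)$.
\end{prop}

\subsection{The tests}

\begin{lm} \label{lm:tests}
The following series, in independent variables $r$, $s$, $t$, are $6$-good:
\begin{align*}
\textup{(a)}\quad & (1 + r)(1 + s)(1 + t) && \bmod 2, \\
\textup{(b)}\quad & (1 + r)(1 + s)(1 + t)(1 + s + t) && \bmod 2, \\
\textup{(c)}\quad & (1 + s)(1 + t) && \bmod 8, \\
\textup{(d)}\quad & (1 + s)(1 + t)(1 - s - t) && \bmod 4, \\
\textup{(e)}\quad & (1 + s^2)(1 + t) && \bmod 4, \\
\textup{(f)}\quad & 1 + t && \bmod 32.
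\end{align*}
\end{lm}
\begin{proof}
Series (a) and (b) are Fermat tests, (d) is Lemma~\ref{lm:triangle}, and (f) is Corollary~\ref{cor:chain}(1). For the other two we use Lemma~\ref{lm:eck}.

In (c), the series $(1 + s)(1 + 4t)$ is $4$-good by Corollary~\ref{cor:chain}(2). The series $(1 + s)(1 - 2t)$ corresponds to
\[c = (1 + s)(1 - 2s)(1 + 4s)(1 - 2t)(1 + 4t)\]
and kills $K_5$, so it is $5$-good by Proposition~\ref{prop:three}.

In (e), the series $1 + s^2$ and $(1 + s^2)(1 - 2t)$ both satisfy $c = \gamma$. The first is $4$-good by Lemma~\ref{lm:surf}, and the second is $5$-good by Proposition~\ref{prop:three}.
\end{proof}

\subsection{There are no further relations}
Write
\[R_7 = 2\gamma_1\gamma_3(\gamma_3 + \gamma_1\gamma_2) \quad\text{and}\quad R_8 = \gamma_4(\gamma_4 + \gamma_1\gamma_3 + \gamma_1^2\gamma_2),\]
so that $K_6 = K_6' + (R_7, R_8)$. The six tests above, and the homomorphism of Proposition~\ref{prop:nonzero}, kill $K_6'$ by Lemma~\ref{lm:pairs}. They kill $R_7$ and $R_8$ by direct substitution. Given a homogeneous $\rho \in I_6$, we may therefore modify $\rho$ by elements of $K_6$ and continue to apply all seven.

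First eliminate $\gamma_5$ and $\gamma_6$. On $\ff_2[\gamma_1, \ldots, \gamma_4]$, tests (a) and (b) send $\gamma_1, \gamma_2, \gamma_3$ to algebraically independent elements. Their kernels are thus generated by $\gamma_4$ and by $\gamma_4 + \gamma_1\gamma_3 + \gamma_1^2\gamma_2$ respectively. Subtracting a multiple of $R_8$, we may assume that $\rho$ is even. Using the relation $2\gamma_4 + 4\gamma_1\gamma_3$, we may then write
\[\rho = 2\gamma_3A(\gamma_1, \gamma_2, \gamma_3) + B(\gamma_1, \gamma_2).\]

By test (c), $B$ is divisible by $8$. It follows that $A$ is killed by the reductions modulo $2$ of tests (d) and (e). On $\ff_2[\gamma_1, \gamma_2, \gamma_3]$, these have kernels $(\gamma_1)$ and $(\gamma_3 + \gamma_1\gamma_2)$. Subtracting a multiple of $R_7$, we may assume that $A$ is even. Since $4\gamma_3 + 8\gamma_1\gamma_2$ and $8\gamma_3$ lie in $K_6$, we are reduced to $\rho = 8B'(\gamma_1, \gamma_2)$.

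Test (f) and the relation $32\gamma_1$ remove the pure power of $\gamma_1$. Proposition~\ref{prop:nonzero} now gives $\rho \in (16\gamma_2, 8\gamma_1^3\gamma_2) \subseteq K_6'$. Thus $I_6 \subseteq K_6$.

\subsection{The relations of degrees $7$ and $8$}
It follows that $\rho_7 \equiv aR_7$ mod $K_6'$ for some $a \in \zt$. By \eqref{gammac} we have $\gamma_i \equiv c_i + 2c_1c_{i-1}$ mod $4$. So $K_6'$ and $2R_7$ vanish modulo $(4, c_4, c_5, c_6)$. By Lemma~\ref{lm:seven}, $\rho_7$ does not. Hence $a$ is a unit, and $R_7 \in I_6$.

Likewise $\rho_8 \equiv a'R_8$ mod $K_6' + (R_7)$. Reducing modulo $(2, c_5, c_6)$ and applying Lemma~\ref{lm:planes}, we see that $a'$ is a unit. So $R_8 \in I_6$, and $I_6 = K_6$.

\section{Cubic fourfolds with an involution \label{sec:inv}}

It remains to prove Proposition~\ref{prop:nonzero}.

\subsection{The test family}
Write $E = E_0 \oplus W$, with coordinates $x_1, \ldots, x_4$ on $E_0$ and $y_1, y_2$ on $W$. The forms invariant under $y \mapsto -y$ make up the representation
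\[V' = \{g(x) + q(x, y)\} = \sym^3E_0^* \oplus (E_0^* \otimes \sym^2W^*)\]
of $\gl_4 \times \gl_2$. Let $U' = V' \cap U_6$. Put $e_i = c_i(E_0^*)$, $w = c_1(W^*)$, and $v = c_2(W^*)$, and let
\[I' = I_{\gl_4 \times \gl_2}(U') \subset \zt[e_1, e_2, e_3, e_4, w, v].\]
Define a homomorphism $\varphi$ from this polynomial ring to $\zt[w, v]$, fixing $w$ and $v$, by
\[e_1 \mapsto -\tfrac43w, \qquad e_2 \mapsto 4v + \tfrac89w^2, \qquad e_3 \mapsto 8wv, \qquad e_4 \mapsto 0.\]

\begin{prop} \label{prop:phi}
We have $\varphi(I') \subseteq (16, w^3)$.
\end{prop}

This implies Proposition~\ref{prop:nonzero}. Indeed, $I_6$ maps into $I'$, and modulo $(16, w^3)$ the image of $c(E^*) = c(E_0^*)c(W^*)$ is
\[1 + 5w + (5v + 12w^2) + 4v^2 + 8wv^2.\]
The denominator in \eqref{gammac} is then $1 + 6w + 4v$, and dividing gives the stated values of the $\gamma_i$.

\subsection{Relations of degree at most $2$}

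\begin{lm} \label{lm:low}
If $\rho \in I'$ is homogeneous of degree at most $2$, then $\varphi(\rho) \in (16, v)$.
\end{lm}
\begin{proof}
Let $\varphi_0$ be $\varphi$ followed by setting $v = 0$. We sort the singular forms according to the position of a singular point $(x, y)$.

If $y = 0$, then $g$ is singular, and such forms contribute the ideal $I_4$ in the classes $e_i$. In degrees at most $2$, it is contained in $(8e_1, e_1^2, 4e_2)$ by Corollary~\ref{cor:chain}(1) and Lemma~\ref{lm:surf}. The images of these classes under $\varphi_0$ are divisible by $16$.

If $x = 0$, then the four quadrics $\partial_xq$ have a common zero. This defines a closed subset $\Sigma \subset V'$ of codimension $3$, which we may remove.

For the other forms, let $\xi$ and $\eta$ be the hyperplane classes on $\pp E_0 \times \pp W$. Let $Y$ be the $\pp^1$-bundle of rank one quotients
\[(\lambda, \mu) \colon \oo(2\xi) \oplus \oo(2\eta) \to \oo(\zeta).\]
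Let $Z \subset Y \times (V' \smallsetminus \Sigma)$ be the zero locus of the section $(\lambda\,\partial_xg + \mu\,\partial_xq,\ \partial_yq)$ of
\[F = E_0^*(\zeta) \oplus W^*(\xi + \eta).\]
The image of $Z$ contains all remaining singular forms. On $Z$ we have $\lambda \neq 0$, and wherever $\lambda \neq 0$ the six equations are independent linear conditions on $V'$. So $Z$ is cut out transversally, and is open in a vector bundle over an open subset of $Y$. With rational coefficients, the relations supported on its image are thus of the form $\int_Y\phi \cdot e(F)$. This has degree $1 + \deg\phi$. As $\zt[w]$ is torsion-free, it suffices to show that $\varphi_0$ sends this integral to zero for $\phi = 1$, $\xi$, $\eta$, and $\zeta - 2\xi$.

Write $A(\zeta) = \prod_{i \leq 4}(\zeta + u_i)$, where the $u_i$ are the Chern roots of $E_0^*$. Since $\eta^2 = w\eta - v$, we have
\[e(F) = A(\zeta)(\xi + 2\eta)(\xi + w).\]
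The class $\zeta - 2\xi$ is that of the section $\lambda = 0$, on which $\zeta = 2\eta$. There $e(F)$ has degree $2$ in $\xi$, so its integral over $\pp E_0$ is zero.

In the other three cases, integrating out $\zeta$ replaces $A(\zeta)$ by $(A(2\xi) - A(2\eta))/(2\xi - 2\eta)$. To integrate out $\xi$, we divide by $\prod(\xi - u_i)$ and take the coefficient of $\xi^{-1}$. The term involving $A(2\eta)$ is $O(\xi^{-2})$, and does not contribute. Under $\varphi_0$,
\begin{align*}
\frac{A(2\xi)}{\prod(\xi - u_i)} &= 16 + 24e_1\xi^{-1} + (24e_1^2 - 12e_2)\xi^{-2} + \cdots \\
&\mapsto 16 - 32w\xi^{-1} + 32w^2\xi^{-2} + \cdots = 16 \cdot \frac{\xi - w}{\xi + w} + O(\xi^{-3}).
\end{align*}
The error term contributes only when $\phi = \xi$. Its contribution is then independent of $\eta$, and so integrates to zero over $\pp W$. What remains is the coefficient $C(\eta)$ of $\xi^{-1}$ in
\[8\phi \cdot \frac{(\xi - w)(\xi + 2\eta)}{\xi - \eta}.\]
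This expression is a polynomial in $\xi$ both at $\eta = 0$ and at $\eta = w$. So $C(\eta)$ is divisible by $\eta(\eta - w)$, which vanishes on $\pp W$ when $v = 0$.
\end{proof}

\subsection{Dividing by the involution}
Let $T_2 \subset \gl_2$ be the diagonal torus, and let $s$ and $t$ be the weights of $y_1$ and $y_2$. It acts on $V'$ through $\bar{T} = T_2/\{\pm 1\}$, whose characters have the basis $w = s + t$ and $a = 2s$. Put
\[b = 2w - a \quad\text{and}\quad P = ab,\]
which pull back to $2t$ and $4v$. Let
\[\bar{I} = I_{\gl_4 \times \bar{T}}(U') \subset \zt[e_1, e_2, e_3, e_4, w, a].\]
Since $a^2 = 2wa - P$, each element of this ring is uniquely of the form $\rho = \rho_0 + a\rho_1$, with $\rho_0$ and $\rho_1$ polynomials in the $e_i$, $w$, and $P$.

\begin{lm} \label{lm:descend}
The ideal $I'$ is generated by the classes $\rho_0$ and $2\rho_1$, evaluated at $P = 4v$, for $\rho \in \bar{I}$.
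\end{lm}
\begin{proof}
By Lemma~\ref{lm:tori}, the ideals $I'$ and $\bar{I}$ generate the same ideal of $\zt[e_1, \ldots, e_4, s, t]$. This ring is free over $\zt[e_1, \ldots, e_4, w, v]$ on the basis $1, s$. So $I'$ is generated by the coordinates of the elements $\rho = \rho_0 + s \cdot 2\rho_1$.
\end{proof}

\begin{defi}
For $\rho \in \bar{I}$, let $\rho(r) \in \zt[w, a, r]$ be the result of substituting
\[c(E_0^*) = (1 - a)(1 - b)(1 + r).\]
Let $\rho' \in \ff_2[w, a]$ be the coefficient of $r$ in $\rho(r)$, reduced modulo $2$.
\end{defi}

We constrain these polynomials using the forms
\begin{equation} \label{twoeck}
f = g(x_1, x_2, x_3, x_4) + x_3y_1^2 + x_4y_2^2.
\end{equation}
Applying twice the criterion in the proof of Lemma~\ref{lm:eck}, we see that $f$ is smooth if $g$ is smooth and has smooth restrictions to $x_3 = 0$, to $x_4 = 0$, and to $x_3 = x_4 = 0$.

\begin{lm} \label{lm:mod4}
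For homogeneous $\rho \in \bar{I}$, the polynomial $\rho(2a)$ is divisible by $4$, and $\rho'$ is divisible by $a$.
\end{lm}
\begin{proof}
The family \eqref{twoeck} is preserved by the subtorus on which $u_3 = -a$ and $u_4 = -b$. Specialize $u_1 = r$ and $u_2 = 0$. By Lemma~\ref{lm:family}, $\rho(r)$ vanishes in any ring where the Chern classes
\[1 + r, \qquad (1 + r)(1 - a), \qquad (1 + r)(1 - b), \qquad (1 + r)(1 - a)(1 - b)\]
kill $I_2$, $I_3$, $I_3$, and $I_4$ respectively.

Take first $r = 2a$ in $(\zz/4\zz)[w, a]$, where $2a = 2b$. The first three classes correspond to the series $1 + 2a$, $1 - a$, and $1 - b$, so Corollary~\ref{cor:chain}(1) applies. The fourth has $c_1$ and $c_3$ even and $c_4 = 0$, so Lemma~\ref{lm:surf} applies.

Next take $a = 0$ in $\ff_2[w, r]$. All four classes are then $1 + r$, and Corollary~\ref{cor:chain}(1) applies again.
\end{proof}

\begin{lm} \label{lm:deriv}
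For homogeneous $\rho \in \bar{I}$, the polynomial $\rho'$ is divisible by $aw(a + w)$.
\end{lm}
\begin{proof}
It remains to show that $\rho'$ vanishes at $(a, w) = (1, w_0)$ for $w_0 \in \{0, 1\}$. Let $T$ be the maximal torus of $\gl_4 \times \bar{T}$. Define $\chi \colon \chow^*(BT) \to \ff_2[\tau, \varepsilon]/(\varepsilon^2)$ by
\[(u_1, u_2, u_3, u_4, a, w) \mapsto (\varepsilon, 0, \tau, \tau, \tau, w_0\tau).\]
The coefficient of $\varepsilon$ in $\chi(\rho)$ is the value of $\rho'$ at $(a, w) = (\tau, w_0\tau)$. So it suffices to show $\chi(\rho) = 0$.

Write $x' = (x_1, x_2)$ and $x'' = (x_3, x_4)$. Let $V'' \subset V'$ be spanned by the monomials whose weights are sent by $\chi$ to multiples of $\varepsilon$. It consists of the forms
\[g + m_1(x'')y_1^2 + m_2(x'')y_2^2 + m\,y_1y_2, \qquad g = g_0(x') + x_1Q_1(x'') + x_2Q_2(x''),\]
where $m$ is a linear form in $x'$ if $w_0 = 0$, and in $x''$ if $w_0 = 1$. We have $\rho \in I_T(V'' \cap U_6)$. This ideal is generated by classes of invariant subvarieties, which are polynomials in the weights of $V''$. Those of codimension at least $2$ are killed by $\chi$. A divisor is killed if its equation has even weight under scaling of $x_1$. We must therefore check this parity for each irreducible divisor in $V'' \cap \Delta_6$.

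Let $O \subset E$ be the open set where $x'$, $x''$, and $y$ are all nonzero. At each point of $O$, evaluation of the gradient is a surjection $V'' \to E^*$. Indeed, the terms involving $y$ give an arbitrary $\partial_y$, then the $Q_i$ adjust $\partial_{x''}$, and finally $g_0$ adjusts $\partial_{x'}$. The closure $D_0$ of the set of forms singular at a point of $O$ is thus irreducible. Any other irreducible divisor in $V'' \cap \Delta_6$ lies in the closed set $D_1$ of forms with a singular point outside $O$.

Now restrict the equation $\Phi$ of our divisor to the forms in $V''$ of the shape \eqref{twoeck}. This affine subspace is stable under scaling of $x_1$. Write
\[g = g_0 + \ell_3x_3^2 + \ell x_3x_4 + \ell_4x_4^2,\]
with $\ell_3, \ell, \ell_4$ linear in $x'$, and consider the five polynomials
\[\operatorname{disc}(g_0), \quad \res(Q_1, Q_2), \quad \res(g_0, \ell^2 - 4\ell_3\ell_4), \quad \res(g_0, \ell_3), \quad \res(g_0, \ell_4).\]
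Their weights are $6$, $2$, $6$, $3$, and $3$. They are irreducible. This is standard except for the third, whose zero locus is the image of a vector bundle over $\pp^1 \times \pp^1$, and which for general $Q_i$ is a product of two distinct linear forms in $g_0$.

A singular point of $g$ forces one of the first three polynomials to vanish, according as $x'' = 0$, $x' = 0$, or neither. (In the last case, $x''$ is in the kernel of $x_1Q_1 + x_2Q_2$, and Euler's formula gives $g_0(x') = 0$.) If none of the five vanishes, then the three restrictions of $g$ are smooth as well, and so is $f$. Hence the restriction of $\Phi$ is a nonzero constant times a product of powers of these five. It is enough to show that the last two occur with equal exponents.

If the divisor is $D_0$, this holds because $D_0$ is invariant under the exchange $x_3 \leftrightarrow x_4$, $y_1 \leftrightarrow y_2$.

If the divisor lies in $D_1$, we claim that both exponents are zero. At a general zero of $\res(g_0, \ell_3)$ or $\res(g_0, \ell_4)$, the form $g$ is smooth and $\ell_3, \ell_4 \neq 0$. So it suffices to see that, under these conditions, every singular point of $f$ lies in $O$. Such a point has $y \neq 0$, say $y_1 \neq 0$. Then $x_3 = 0$, while $x \neq 0$ and $\partial_{x'}g(x) = 0$. If $x_4 = 0$, then $g$ is singular at $x$. If $x' = 0$, then $\ell_4 = 0$. Both are excluded, so the point lies in $O$.
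\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Proposition~\ref{prop:phi}]
Extend $\varphi$ to a map $\zt[e_1, \ldots, e_4, w, a] \to \zt[w, a]$ by writing $P$ for $4v$ in its definition. Since
\[(1 - a)(1 - b)(1 + 2w) = 1 + (P - 4w^2) + 2wP,\]
we have $\varphi(\rho) \equiv \rho(2w)$ mod $4$. Let $\rho \in \bar{I}$ be homogeneous. Expanding in $r$ gives
\[\rho(2w) \equiv \rho(2a) + 2(w - a)\rho' \pmod 4.\]
By Lemmas~\ref{lm:mod4} and~\ref{lm:deriv}, and the identity $(w - a)^2 = w^2 - P$,
\[\varphi(\rho) \in \big(4,\ 2aw(w - a)^2\big) \subseteq (4,\ 2awP,\ w^3).\]
Take coordinates in the basis $1, a$, using $a^2 = 2wa - P$. We find that $\varphi(\rho_0)$ and $\varphi(2\rho_1)$ both lie in the ideal $(4, P^2, w^3)$ of $\zt[w, P]$.

Now substitute $P = 4v$. By Lemma~\ref{lm:descend}, the ideal $I'$ is generated by homogeneous elements whose images under $\varphi$ are congruent to $\alpha w^j$ modulo $(16v, w^3)$, where $j$ is the degree and $\alpha \in \zt$. If $j \geq 3$, such an image lies in $(16, w^3)$. If $j \leq 2$, then $16$ divides $\alpha$ by Lemma~\ref{lm:low}.
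\end{proof}

This proves Proposition~\ref{prop:nonzero}, and with it Theorems~\ref{thm:local}, \ref{thm:main}, and~\ref{thm:three}.

\begin{thebibliography}{DLFV21}

\bibitem[Bis26]{Bis}
Emma Bishop.
\newblock The integral {C}how rings of $\mathcal{A}_3$ and $\mathcal{M}_3$.
\newblock arXiv:2611.06014, 2026.

\bibitem[Bri97]{Bri}
Michel Brion.
\newblock Equivariant {C}how groups for torus actions.
\newblock {\em Transform. Groups}, 2(3):225--267, 1997.

\bibitem[DL22]{DL}
Andrea Di~Lorenzo.
\newblock Intersection theory on moduli of smooth complete intersections.
\newblock arXiv:2201.06024, 2022.

\bibitem[DLFV21]{DLFV}
Andrea Di~Lorenzo, Damiano Fulghesu, and Angelo Vistoli.
\newblock The integral {C}how ring of the stack of smooth non-hyperelliptic curves of genus three.
\newblock {\em Trans. Amer. Math. Soc.}, 374(8):5583--5622, 2021.

\bibitem[EF08]{EF08}
Dan Edidin and Damiano Fulghesu.
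\newblock The integral {C}how ring of the stack of at most 1-nodal rational curves.
\newblock {\em Comm. Algebra}, 36(2):581--594, 2008.

\bibitem[EF09]{EF09}
Dan Edidin and Damiano Fulghesu.
\newblock The integral {C}how ring of the stack of hyperelliptic curves of even genus.
\newblock {\em Math. Res. Lett.}, 16(1):27--40, 2009.

\bibitem[EG98]{EG}
Dan Edidin and William Graham.
\newblock Equivariant intersection theory.
\newblock {\em Invent. Math.}, 131(3):595--634, 1998.

\bibitem[FV18]{FV}
Damiano Fulghesu and Angelo Vistoli.
\newblock The {C}how ring of the stack of smooth plane cubics.
\newblock {\em Michigan Math. J.}, 67(1):3--29, 2018.

\bibitem[Ful98]{Ful}
William Fulton.
\newblock {\em Intersection theory}.
\newblock Springer, Berlin, second edition, 1998.

\bibitem[Lar21]{Lar}
Eric Larson.
\newblock The integral {C}how ring of $\bar{M}_2$.
\newblock {\em Algebr. Geom.}, 8(3):286--318, 2021.

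\bibitem[MS05]{MS}
Ezra Miller and Bernd Sturmfels.
\newblock {\em Combinatorial commutative algebra}, volume 227 of {\em Graduate Texts in Mathematics}.
\newblock Springer, New York, 2005.

\bibitem[Pan98]{Pan}
Rahul Pandharipande.
\newblock Equivariant {C}how rings of $O(k)$, $SO(2k+1)$, and $SO(4)$.
\newblock {\em J. Reine Angew. Math.}, 496:131--148, 1998.

\bibitem[Vis07]{Vis}
Alexander Vishik.
\newblock Symmetric operations in algebraic cobordism.
\newblock {\em Adv. Math.}, 213(2):489--552, 2007.

\end{thebibliography}

\end{document}
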